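\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\medskip\centerline{\bf Proof:}\medskip}

\begin{document}

\title{Volume growth of spacelike hypersurfaces\\ of constant mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M^n\subset {\mathbb R}^{n,1}$ be an entire spacelike hypersurface of
nonzero constant mean curvature, and let $L$ be the set of points at infinity of
its Gauss image. We prove that, in every dimension, the geodesic balls of $M^n$
satisfy
$$
\lim_{R\to\infty}\frac{\vol B_R}{\omega_nR^n}=\frac{|L|}{2},
$$
where both sides may be infinite. In particular, $M^n$ has Euclidean volume
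growth if and only if its Gauss image is an ideal polytope. The finiteness of $L$
follows from Euclidean volume growth for all complete convex spacelike
hypersurfaces. This gives an obstruction, in any codimension, to isometric
immersions of hyperbolic space with flat normal bundle.

\bigskip

Keywords: Minkowski space, constant mean curvature, Gauss map, volume growth.

\bigskip

Mathematical Subject Classification: 53C42, 53C50, 53C43.
\end{abstract}

\section{Introduction}

Entire spacelike hypersurfaces $M^n\subset {\mathbb R}^{n,1}$ of nonzero
constant mean curvature (CMC hypersurfaces, for short) form an
infinite-dimensional family, see \cite{Tr}, \cite{CT}, \cite{BSS}. They are
complete and convex, and their Gauss maps are harmonic maps into the hyperbolic
space $H^n$. Their basic extrinsic invariant is the {\it light-like set} $L$,
which consists of the points at infinity of the Gauss image. Choi and Treibergs
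\cite{CT} showed that every closed set with at least two points occurs in this
way, and began to study how $L$ governs the intrinsic geometry of $M^n$.

For surfaces the case of finite $L$ is well understood. The Gauss image is an
ideal polygon, the total curvature is finite, and the Gauss-Bonnet formula
determines the area growth. Han, Tam, Treibergs and Wan \cite{HTTW} identified
these surfaces with polynomial Hopf differentials. Both arguments are confined
to $n=2$. For $n\ge 3$ there is the work of Li and Wang \cite{LW}, who bound the
number of ideal points of a harmonic map under function-theoretic assumptions on
its domain. This goes in one direction only, and gives no exact count. To the
best of our knowledge, it has remained open which CMC hypersurfaces of dimension
$n\ge3$ have Euclidean volume growth, and even whether a finite $L$ forces
polynomial growth.

We answer this question by proving the formula
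\begin{equation}
\lim_{R\to\infty}\frac{\vol B_R}{\omega_nR^n}=\frac{|L|}{2},
\label{main}
\end{equation}
where $B_R$ is a geodesic ball, $\omega_n$ is the volume of the Euclidean unit
ball, and $|L|$ is the number of points of $L$. Thus the asymptotic volume ratio
is a half-integer or infinite, and depends on nothing but the number of ideal
vertices. A formula of the same kind is known for Hilbert geometries, where the
asymptotic volume of a polytope counts its flags \cite{VW}.

The notation is fixed in sect. 2. In sect. 3 we show that the volume ratio of
{\it any} complete convex spacelike hypersurface bounds $|L|$. No equation is
imposed there, and the Gauss map need not be harmonic.

Formula (\ref{main}) is proved in sect. 4. Each point of a finite set $L$ is
shown to carry a convex region of $M^n$ which is almost isometric to a Euclidean
half-space. Examples are collected in sect. 5.

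In sect. 6 we deduce that $M^n$ satisfies the parabolic Harnack inequality
precisely when $L$ is finite.

Sect. 7 concerns the problem, posed in \cite{Br} and \cite{DOV}, of whether
$H^n$ can be immersed isometrically with flat normal bundle in a space form of
larger curvature. We do not settle that problem. We exclude the immersions which
are uniformly convex with respect to a parallel normal field, with no
restriction on the codimension or on the growth of the second fundamental form.

\section{Convex spacelike hypersurfaces}

Let $\la\,,\ra=-dx_0^2+dx_1^2+\dots+dx_n^2$ be the metric of
${\mathbb R}^{n,1}$, $n\ge 2$, and let $H^n=\{\la y,y\ra=-1,\ y_0>0\}$. The
position vector ${\bf r}$ and the future unit normal $y$ of a connected
spacelike hypersurface $M$ satisfy
$$
\nabla_i\nabla_j{\bf r}=A_{ij}\,y, \qquad y_i=A_i^k\,{\bf r}_k,
$$
where the shape operator $A$ is a Codazzi tensor. The tangential part of a
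constant vector $v$ is $v^T=v+\la v,y\ra y$, and
\begin{equation}
\nabla\la{\bf r},v\ra=v^T, \qquad \nabla_Xv^T=\la y,v\ra AX, \qquad
\nabla\la y,v\ra=Av^T.
\label{basic}
\end{equation}
If $\tr A$ is constant, then $\dv A=0$, and (\ref{basic}) gives
\begin{equation}
\Delta\la y,v\ra=|A|^2\la y,v\ra .
\label{jacobi}
\end{equation}

We call $M$ {\it convex} if $A\ge0$. The sectional curvature on an orthonormal
pair $X,Y$ is $\la AX,Y\ra^2-\la AX,X\ra\la AY,Y\ra$, which is then nonpositive.
A complete spacelike hypersurface is a graph over ${\mathbb R}^n$, since the
vertical projection does not decrease lengths. Hence a complete convex $M$ is a
Cartan-Hadamard manifold. By volume comparison, the ratio
$\vol B_R/\omega_nR^n$ is nondecreasing in $R$. Its limit
$$
\theta(M)\in[1,\infty]
$$
does not depend on the centre. Moreover, compactly supported Lipschitz functions
satisfy the Sobolev inequality \cite{HS}
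\begin{equation}
\Big(\int_M|u|^{\frac n{n-1}}\Big)^{\frac{n-1}n}\le S_n\int_M|\nabla u|,
\label{sob}
\end{equation}
where $S_n$ depends on $n$ only.

Points at infinity of $H^n$ are represented by null vectors $\xi$ with
$\xi_0=1$. The light-like set $L$ consists of the limits of $y/y_0$ along
sequences of points of $M$ on which $y_0\to\infty$.

\section{Volume growth and the light-like set}

\begin{theorem}
There is a constant $\varepsilon_n>0$ such that every complete convex spacelike
hypersurface $M\subset{\mathbb R}^{n,1}$ satisfies
$$
\varepsilon_n\,|L|\le\omega_n\,\theta(M).
$$
In particular, if $\theta(M)$ is finite, so is $L$.
\end{theorem}

\pf

Fix a unit spacelike vector $v$, and define a function $\delta$ and a unit
vector field $E$ on $M$ by
$$
\sinh\delta=\la y,v\ra, \qquad E=v^T/\cosh\delta .
$$
Thus $\delta$ is the signed distance from $y$ to a hyperplane of $H^n$. By
(\ref{basic}),
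\begin{equation}
\nabla\delta=AE, \qquad
\nabla_XE=\tanh\delta\,\big(AX-\la AX,E\ra E\big).
\label{E}
\end{equation}
Fix the centre of the balls and put $m(a,R)=\vol(\{\delta>a\}\cap B_R)$. We
claim that
\begin{equation}
m(1,R)\le\varepsilon_nR^n \quad\Longrightarrow\quad \delta\le2
\ \ {\rm on}\ B_{R/2}.
\label{claim}
\end{equation}
This will follow from an iteration in the manner of De Giorgi \cite{DG}, in
which convexity takes the place of an elliptic equation.

Take $1\le a<b<c\le2$ and $g(\delta)=\min\{(\delta-a)_+,1\}$. By (\ref{E}),
$$
\dv(gE)=g'\,\la AE,E\ra+g\tanh\delta\,\big(\tr A-\la AE,E\ra\big)
$$
almost everywhere. Both terms are nonnegative since $A\ge0$. On the set
$\{b<\delta<c\}$ we have $g'=1$, $g\ge b-a$ and $\tanh\delta>1/2$, so that
$$
\dv(gE)\ \ge\ \frac{b-a}2\,\tr A\ \ge\ \frac{b-a}2\,|\nabla\delta| .
$$
Let $r_1<r_2<r_3$. Integrate $\dv(gE)$ against the function which equals $1$ on
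$B_{r_2}$, vanishes outside $B_{r_3}$, and is linear in the distance in between.
Since $|gE|\le 1$ and $gE$ vanishes where $\delta\le a$, we obtain
$$
\int_{B_{r_2}\cap\{b<\delta<c\}}|\nabla\delta|\ \le\
\frac{2\,m(a,r_3)}{(b-a)(r_3-r_2)} .
$$
Now apply (\ref{sob}) to the product of $\min\{(\delta-b)_+/(c-b),1\}$ and the
analogous cut-off function for the radii $r_1,r_2$. The result is
\begin{equation}
m(c,r_1)^{\frac{n-1}n}\le S_n\,m(a,r_3)
\left(\frac1{r_2-r_1}+\frac2{(b-a)(c-b)(r_3-r_2)}\right).
\label{step}
\end{equation}

Put $a_k=2-2^{-k}$, $R_k=(1+2^{-k})R/2$ and $\mu_k=m(a_k,R_k)/R^n$. We use
(\ref{step}) with $a=a_k$, $c=a_{k+1}$, $r_1=R_{k+1}$, $r_3=R_k$, taking for $b$
and $r_2$ the midpoints. This gives
$$
\mu_{k+1}\le(C\,8^k\mu_k)^{\frac n{n-1}}, \qquad C=2^9S_n.
$$
Set $\varepsilon_n=8^{-n(n-1)}C^{-n}$. If $\mu_0\le\varepsilon_n$, then
$\mu_k\le\varepsilon_n8^{-nk}$ by induction. The open set
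$\{\delta>2\}\cap B_{R/2}$ therefore has volume zero and is empty. This proves
(\ref{claim}).

Finally, let $\xi_1,\dots,\xi_l$ be distinct points of $L$. Choose unit
spacelike vectors $v_j$ with $\la\xi_j,v_j\ra>0$ such that the half-spaces
$\{\la y,v_j\ra>0\}$ of $H^n$ are pairwise disjoint. Each of the corresponding
functions $\delta_j$ is unbounded above on $M$. By (\ref{claim}), for all large
$R$ each of the disjoint sets $\{\delta_j>1\}\cap B_R$ has volume greater than
$\varepsilon_nR^n$. Hence $l\varepsilon_n\le\omega_n\theta(M)$. \hfill$\Box$

\section{Hypersurfaces of constant mean curvature}

Let $M$ be a CMC hypersurface. After a homothety and, if necessary, a time
reflection, we may assume $\tr A=1$. Then $M$ is complete by a theorem of Cheng
and Yau \cite{CY}, and convex by a theorem of Treibergs \cite{Tr}. Consequently
$$
0\le A\le1, \qquad 1/n\le|A|^2\le1,
$$
and the sectional curvature lies in $[-1,0]$.

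\begin{theorem}
Every CMC hypersurface $M\subset{\mathbb R}^{n,1}$ satisfies
$\theta(M)=|L|/2$.

If $L$ is finite, then for every $\lambda>1$ there are pairwise disjoint closed
convex sets $U_\xi\subset M$, $\xi\in L$, each $\lambda$-bi-Lipschitz to a
Euclidean half-space, such that all of $M$ lies within bounded distance of their
union.
\end{theorem}

For infinite $L$ this is contained in Theorem 1. In the rest of the section $L$
is finite, and $C$ denotes positive constants which depend only on $n$ and $L$.
The first lemma is part of the description of the Gauss image in \cite{CT}; we
include its short proof.

\begin{lemma}
At every point of $M$ one has $y=\sum_{\xi\in L}c_\xi\,\xi$ for some
$c_\xi\ge0$. In particular, $|L|\ge2$.
\end{lemma}

\pf

Suppose that $\la\xi,v\ra<0$ for all $\xi\in L$. By the definition of $L$, the
function $s=\la y,v\ra$ is negative wherever $y_0$ is large, so it is bounded
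above. By (\ref{jacobi}), $\Delta s\ge s/n$ where $s>0$. The Omori-Yau maximum
principle \cite{Yau} applies, since $M$ is complete with bounded curvature, and
gives $s\le0$.

Adding to $v$ a small positive multiple of $e_0=(1,0,\dots,0)$, we see that the
same conclusion holds if only $\la\xi,v\ra\le0$ for all $\xi\in L$. The lemma
follows from the duality of polyhedral cones. \hfill$\Box$

\bigskip

Let $\kappa>0$ be the minimum of $-\la\xi,\eta\ra$ over pairs of distinct points
of $L$. Fix $\xi\in L$ and put
$$
\psi=-\la y,\xi\ra>0, \qquad N=\xi^T/\psi, \qquad F=-\la{\bf r},\xi\ra+{\rm const}.
$$
The field $N$ has unit length, and by (\ref{basic})
\begin{equation}
\nabla F=-\psi N, \qquad \nabla^2F=\psi A\ge0, \qquad \nabla\psi=-\psi AN.
\label{F}
\end{equation}
Write $y=c_\xi\xi+w$, where $w=\sum_{\eta\ne\xi}c_\eta\eta$. Then
$\psi=-\la w,\xi\ra$ and $\la w,w\ra\le0$. Together with $\la y,y\ra=-1$ this
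implies
\begin{equation}
\sum_{\eta\ne\xi}c_\eta\le\psi/\kappa, \qquad 2c_\xi\psi\le1 .
\label{c}
\end{equation}
Along a sequence with $y_0\to\infty$ and $y/y_0\to\xi$ we have $\psi/y_0\to0$.
Since $y_0$ is the sum of all the coefficients, (\ref{c}) shows first that
$c_\xi\to\infty$, and then that $\psi\to0$. Thus $\inf\psi=0$.

Let $e_1,\dots,e_{n-1}$ be orthonormal vectors orthogonal to $e_0$ and $\xi$.

\begin{lemma}
There is $\epsilon_0>0$ such that, where $\psi\le\epsilon_0$, the Gram matrix of
$e_1^T,\dots,e_{n-1}^T,N$ differs from the identity by at most $C\psi$, and
$$
\la AN,N\ra\ge1-C\psi\ge1/2 .
$$
\end{lemma}

\pf

Put $s_j=\la y,e_j\ra=\la w,e_j\ra$. By (\ref{c}), $|s_j|\le\psi/\kappa$
everywhere on $M$. The first assertion follows from
$$
\la e_j^T,e_k^T\ra=\delta_{jk}+s_js_k, \qquad \la e_j^T,N\ra=-s_j .
$$

The curvature of $M$ is bounded and its injectivity radius is infinite. Hence
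every smooth function $s$ satisfies the interior estimate
$$
|\nabla s|(p)\le C\sup_{B_1(p)}\big(|s|+|\Delta s|\big),
$$
as one sees in harmonic coordinates \cite{JK}. By (\ref{F}),
$|\nabla\log\psi|\le1$, so $\psi\le3\psi(p)$ on $B_1(p)$. By (\ref{jacobi}),
$|\Delta s_j|\le|s_j|$. We conclude that
$$
|Ae_j^T|=|\nabla s_j|\le C\psi .
$$
Computing the trace of $A$ in the frame $e_j^T,N$, we find
$1=\la AN,N\ra+O(\psi)$, as required. \hfill$\Box$

\begin{lemma}
The function $F$ is bounded below. If it is normalized by $\inf F=0$, then
$$
\psi\le F\ \ {\rm on}\ M, \qquad\quad
F\le\frac{\psi}{1-C\psi}\le2\psi\ \ {\rm where}\ \psi\le\epsilon_0 .
$$
\end{lemma}

\pf

Let $\gamma(t)$, $t\ge0$, be the integral curve of $N$ starting at $p$. Along
it,
$$
F'=-\psi, \qquad \psi'=-\la AN,N\ra\,\psi .
$$
Suppose first that $\psi(p)\le\epsilon_0$; such points exist since
$\inf\psi=0$. Then $\psi$ does not increase along $\gamma$, and Lemma 2 gives
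$$
\psi(\gamma(t))\le\psi(p)\,e^{-(1-C\psi(p))t}.
$$
Hence $F(\gamma(t))$ has a finite limit $F_\infty$, and
$F(p)-F_\infty\le\psi(p)/(1-C\psi(p))$. Since $F$ is convex and
$|\nabla F|=\psi$, for any point $q$ we have
$$
F(q)\ge F(\gamma(t))-\psi(\gamma(t))\,\big(t+d(p,q)\big).
$$
Letting $t\to\infty$ we obtain $F_\infty=\inf F$. This proves the boundedness of
$F$ and the upper estimate.

For an arbitrary point $p$, the inequality $A\le1$ gives
$\psi(\gamma(t))\ge\psi(p)e^{-t}$. Therefore
$F(p)\ge\int_0^\infty\psi(\gamma(t))\,dt\ge\psi(p)$. \hfill$\Box$

\bigskip

\centerline{\bf Proof of Theorem 2:}

\medskip

Take $\epsilon\le\epsilon_0$ small, and for each $\xi\in L$ put
$$
U_\xi=\{F\le\epsilon\},
$$
where $F$ is the normalized function attached to $\xi$. This set is nonempty,
closed and geodesically convex. By Lemma 3, $\psi\le\epsilon$ on $U_\xi$.

\medskip

{\it The sets $U_\xi$ are disjoint.} Indeed, in the obvious notation,
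$$
\kappa\le-\la\xi,\eta\ra=\psi_\xi\psi_\eta-\la\xi^T,\eta^T\ra
\le2\psi_\xi\psi_\eta
$$
for $\xi\ne\eta$. It suffices to take $2\epsilon^2<\kappa$.

\medskip

{\it Each $U_\xi$ is almost a half-space.} Consider the map
$$
\Phi=\big(\la{\bf r},e_1\ra,\dots,\la{\bf r},e_{n-1}\ra,\,-\log F\big):\
U_\xi\to\Pi={\mathbb R}^{n-1}\times[-\log\epsilon,\infty).
$$
The gradients of its components are $e_1^T,\dots,e_{n-1}^T$ and $(\psi/F)N$. By
Lemmas 2 and 3, $d\Phi$ changes lengths by a factor between $\lambda^{-1}$ and
$\lambda$, where $\lambda=1+C\epsilon$.

In particular, $\Phi$ is a local diffeomorphism of manifolds with boundary,
which sends $\partial U_\xi$ to $\partial\Pi$ and the interior to the interior.
Every path of finite length in $\Pi$ can be lifted, because the lift has bounded
length and $U_\xi$ is complete. So $\Phi$ is a covering. Since $U_\xi$ is
connected and $\Pi$ is simply connected, $\Phi$ is a diffeomorphism.

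Both $U_\xi$ and $\Pi$ are convex. Therefore $\Phi$ is $\lambda$-bi-Lipschitz
for the distance of $M$ and the Euclidean distance. It follows that
\begin{equation}
\frac{\lambda^{-2n}}2-o(1)\ \le\ \frac{\vol(U_\xi\cap B_R)}{\omega_nR^n}\ \le\
\frac{\lambda^{2n}}2+o(1), \qquad R\to\infty .
\label{half}
\end{equation}

\medskip

{\it The complement $W$ of the sets $U_\xi$ is thin.} By Lemma 3,
$\psi_\xi>\epsilon/2$ on $W$ for every $\xi$. By (\ref{c}) this gives
$c_\xi<1/\epsilon$, so that
$$
1\le y_0\le|L|/\epsilon \qquad{\rm on}\ W.
$$
Since $|e_0^T|^2=y_0^2-1$, formulae (\ref{basic}) and (\ref{jacobi}) imply
$$
\Delta\log y_0=|A|^2-\frac{|Ae_0^T|^2}{y_0^2}\ \ge\ \frac{|A|^2}{y_0^2}\ \ge\
\frac{\epsilon^2}{n|L|^2} \qquad{\rm on}\ W.
$$
For $p\in M$ the function $q=\sqrt{1+d(p,\cdot)^2}$ is smooth, and
$\Delta q\le C$ by the Hessian comparison theorem. Hence there is $\alpha>0$,
independent of $p$, such that $\log y_0-\alpha q$ is subharmonic on $W$. If the
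closed ball of radius $T$ about $p$ lies in $W$, the maximum principle gives
$$
-\alpha\le\log(|L|/\epsilon)-\alpha T .
$$
Thus every point of $W$ lies within a fixed distance $T_0$ of one of the
boundaries $\partial U_\xi$. This completes the proof of the second assertion of
the theorem.

\medskip

Each $\partial U_\xi$ is bi-Lipschitz to ${\mathbb R}^{n-1}$, so its part in
$B_{R+T_0}$ is covered by $O(R^{n-1})$ unit balls. Balls of radius $T_0+1$ have
uniformly bounded volume, because the curvature is bounded below. Hence
$\vol(W\cap B_R)=O(R^{n-1})$. Summing (\ref{half}) over $\xi\in L$ we obtain
$$
\lambda^{-2n}\,|L|/2\le\theta(M)\le\lambda^{2n}\,|L|/2,
$$
and it remains to let $\epsilon\to0$. \hfill$\Box$

\section{Examples}

{\bf Example 1.} The trough $x_0=\sqrt{1+x_1^2}$ is isometric to
${\mathbb R}^n$, and $|L|=2$. The sets $U_\xi$ are genuine half-spaces.
Conversely, if $\theta(M)<3/2$, then $|L|=2$ by Theorem 2 and Lemma 1. The Gauss
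image then lies in a geodesic, and $M$ is a cylinder over a hyperbola. So the
trough is the only CMC hypersurface with volume ratio below $3/2$, up to
isometries and homotheties.

\bigskip

\noindent {\bf Example 2.} For $n=2$ and finite $L$, the Gauss image is an ideal
polygon of area $(|L|-2)\pi$, and this area equals $-\int K$. The classical
formula $\theta=1-\frac1{2\pi}\int K$ of \cite{Ha} gives $|L|/2$. This is the
previously known case of (\ref{main}).

\bigskip

\noindent {\bf Example 3.} By \cite{CT}, every finite set with at least two
points is a light-like set. Hence all the values $1,\frac32,2,\frac52,\dots$
occur in every dimension. For $n=3$, a hypersurface whose Gauss image is an
ideal cube has $\theta=4$, whereas an ideal octahedron gives $\theta=3$,
whatever the shapes of these polyhedra.

\bigskip

\noindent {\bf Remark.} Convexity alone does not imply (\ref{main}). The convex
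spacelike hypersurface $x_0=\frac12\sqrt{1+x_1^2+\dots+x_n^2}$ is complete and
has $L=\emptyset$, while $\theta\ge1$.

\section{Harmonic functions}

Choi and Treibergs \cite{CT} showed that a CMC hypersurface carries nonconstant
bounded harmonic functions if $L$ has interior points, and that it is parabolic
if $n=2$ and $L$ is finite. Theorem 2 gives the Liouville property for finite
$L$ in all dimensions.

Recall that, on a complete manifold, the scale-invariant parabolic Harnack
inequality is equivalent to volume doubling together with the scale-invariant
Poincar\'e inequality on balls \cite{Gr}, \cite{SC}.

\begin{theorem}
A CMC hypersurface satisfies the scale-invariant parabolic Harnack inequality if
and only if $L$ is finite. In this case every positive harmonic function is
constant, and the harmonic functions of growth $O(R^d)$ form a
finite-dimensional space for each $d$.
\end{theorem}

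\pf

Let $L$ be finite. By Theorem 2 and the monotonicity of the volume ratio,
$$
\omega_nR^n\le\vol B_R(p)\le\frac{|L|}2\,\omega_nR^n
$$
for all $p$ and $R$. In particular, the volume is doubling. All balls of $M$ are
contractible. A theorem of Semmes \cite{Se} states that a complete oriented
$n$-manifold which is Ahlfors $n$-regular and linearly locally contractible
satisfies the scale-invariant Poincar\'e inequality. The Harnack inequality
follows, and with it the Liouville property. Finite-dimensionality holds on
every complete manifold with doubling and the Poincar\'e inequality \cite{CM}.

For the converse we use the counting argument of Li and Wang \cite{LW}. Doubling
and the Poincar\'e inequality imply the mean value inequality \cite{SC}
$$
\sup_{B_R}u^2\le\frac{C_0}{\vol B_{2R}}\int_{B_{2R}}u^2
$$
for nonnegative subharmonic $u$, with $C_0$ independent of $u$ and $R$. Given
$l$ distinct points of $L$, let $\delta_j$ be the functions from the end of
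sect. 3. By (\ref{E}),
$$
\Delta\delta_j=\tanh\delta_j\,\big(|A|^2-|AE_j|^2\big).
$$
So the functions $u_j=(\delta_j)_+$ are subharmonic, 1-Lipschitz, not
identically zero, and positive on disjoint sets.

Put $P(R)=\prod_j\sup_{B_R}u_j^2$. The fractions of $B_{2R}$ on which the $u_j$
are positive have sum at most $1$, hence product at most $l^{-l}$. Therefore
$P(R)\le(C_0/l)^lP(2R)$. Since $P(R)$ is positive for large $R$ and
$P(R)=O(R^{2l})$, we must have $l\le4C_0$. \hfill$\Box$

\section{Immersions of hyperbolic space with flat normal bundle}

Let $f$ be an isometric immersion with flat normal bundle of $H^n$, with its
metric $g$ of curvature $-1$, into a space form of curvature $k-1$, where $k>0$.
The second fundamental form is diagonal in an orthonormal frame, with principal
normals $\eta_1,\dots,\eta_n$. The metric
$$
g^0=k\,g+{\rm III},
$$
whose eigenvalues relative to $g$ are $k+|\eta_i|^2$, is complete and flat
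\cite{DOV}. So $(H^n,g^0)$ is a Euclidean space.

It is not known whether such immersions exist. The problem includes the
conjecture that $H^n$ has no isometric immersion in ${\mathbb R}^{2n-1}$; a proof
of that case has been announced in \cite{Mo}, and is not used here. In arbitrary
codimension, Bolotov \cite{Bo} excluded bounded mean curvature in Euclidean
space, and Dajczer, Onti and Vlachos \cite{DOV} proved that the second
fundamental form must grow exponentially. The following result restricts the
directions of the principal normals rather than their lengths.

\begin{theorem}
There are no parallel normal field $\zeta$ along $f$ and constants $s$ and
$\sigma>0$ such that
\begin{equation}
\la\eta_i,\zeta\ra+s\ \ge\ \sigma\sqrt{k+|\eta_i|^2}, \qquad i=1,\dots,n,
\label{dom}
\end{equation}
at all points of $H^n$.
\end{theorem}

\pf

Suppose that (\ref{dom}) holds, and let $A_\zeta$ be the shape operator of $f$
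in the direction $\zeta$. As $\zeta$ is parallel, $S=A_\zeta+s\,{\rm Id}$ is a
Codazzi tensor on $H^n$. We use the standard passage from Codazzi tensors on a
space form to hypersurfaces, see \cite{OS}. Regard $S$ as a 1-form with values
in ${\mathbb R}^{n,1}$. Its exterior derivative at $y\in H^n$ is
$$
(\nabla_XS)Y-(\nabla_YS)X+\big(\la X,SY\ra-\la Y,SX\ra\big)\,y=0 .
$$
Hence $S=d{\bf r}$ for a map ${\bf r}:H^n\to{\mathbb R}^{n,1}$. By (\ref{dom}),
$S$ is positive definite. So ${\bf r}$ is a convex spacelike hypersurface, with
shape operator $S^{-1}$, whose Gauss map is the identity of $H^n$. Its
light-like set is the whole sphere at infinity.

The induced metric $g(S\cdot,S\cdot)$ has eigenvalues
$(\la\eta_i,\zeta\ra+s)^2$. By (\ref{dom}) and the Cauchy-Schwarz inequality,
$$
\sigma^2g^0\le g(S\cdot,S\cdot)\le(|\zeta|^2+s^2/k)\,g^0,
$$
where $|\zeta|$ is constant. The hypersurface is therefore bi-Lipschitz to
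Euclidean space, so it is complete and $\theta<\infty$. This contradicts
Theorem 1. \hfill$\Box$

\bigskip

\noindent {\bf Remark.} The case $\zeta=0$ is the unboundedness of the second
fundamental form. In a parallel normal frame, the unit vectors
$$
\frac{(\eta_i,\sqrt k)}{\sqrt{k+|\eta_i|^2}}
$$
always lie in one open hemisphere. Theorem 4 says that they cannot lie in a
compact subset of {\it any} open hemisphere; equivalently, their closed convex
hull contains the origin. Immersions with this last property are not excluded by
our argument.

\end{document}
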